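\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\FDR{\mathrm{FDR}}
\def\Cov{\mathrm{Cov}}
\def\bSigma{\boldsymbol{\Sigma}}
\def\R{\mathbb{R}}

\title{\bf Failure of the Simes Inequality\\ for Two-Sided $t$-Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Simes inequality says that the Benjamini--Hochberg (BH) procedure keeps its nominal level when all null hypotheses are true. It is routinely assumed for two-sided tests on correlated normal data. We show that it is false for two-sided $t$-tests in which each statistic uses its own variance estimate. It fails for every sample size and at every level in $(0,1)$, provided that the number of tests is large enough. At small levels three tests suffice and the relative excess stays bounded away from zero, whereas two tests never fail. The proof expands the size of the test over pairs and triples of statistics. Every pair is conservative, whatever the sign of its correlation, but the pair terms vanish to leading order and are outweighed by linearly dependent triples. With nine or more degrees of freedom, every such triple is anti-conservative. Consequently, BH applied to all paired $t$-tests among three or more treatments, measured on ten or more subjects, exceeds its nominal false discovery rate at all sufficiently small levels, for every nonsingular covariance matrix.
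\end{abstract}

\section{Introduction}\label{Sec-1}

Testing many hypotheses on one sample is routine in clinical trials, genomics and the behavioral sciences. Suppose that $p$ hypotheses are tested, and let $P_{(1)}\le\cdots\le P_{(p)}$ be the ordered $p$-values. When all the null hypotheses are true, the Simes inequality states that
\begin{equation}\label{simes}
P\{P_{(k)}\le k\alpha/p\ \text{ for some } k=1,\ldots,p\}\le\alpha .
\end{equation}
\citet{simes} proved that equality holds for independent uniform $p$-values, and proposed the event in \eqref{simes} as a test of the global null hypothesis.

Several standard methods rest on this inequality. The event in \eqref{simes} is the event that the procedure of \citet{bh} makes a rejection. Under the global null every rejection is false, so the left side of \eqref{simes} is the false discovery rate (FDR) of that procedure. The inequality is also the usual justification for the procedures of \citet{hochberg} and \citet{hommel88}, and for the Simes-based confidence bounds of \citet{gs}.

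In practice the test statistics are dependent, and under unrestricted dependence \eqref{simes} can fail badly \citep{hommel83}. It holds under several forms of positive dependence \citep{sc,sarkar98,by}; see \citet{sarkar08} for $t$ statistics with a common variance estimate. For normal statistics, one-sided tests can violate it when correlations are negative, while two two-sided tests satisfy it for any correlation \citep{hr,samuel}. Two-sided tests on normal data were therefore long regarded as safe under arbitrary correlation \citep{reiner,benjamini}.

This view has recently been revised. For two-sided normal tests with known variances, \citet{dobriban} showed that the BH procedure can exceed its level, \citet{lei} showed that the inflation factor is unbounded as $\alpha\to0$, and \citet{wei} obtained an upper bound of order $\alpha\log(1/\alpha)$ for the FDR. The counterexamples use many tests and depend on the presence of false null hypotheses, so they do not contradict \eqref{simes}. Under the global null, the evidence has pointed the other way. \citet{zhang} proved that for each $p$, two-sided normal tests satisfy \eqref{simes} at all small levels, uniformly over the correlation matrix, and that three such tests satisfy it at $\alpha=0.05$.

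When several responses are measured on the same subjects, however, the variances are seldom known, and each response is standardized by its own sample standard deviation. We know of no proof of \eqref{simes} for these two-sided $t$-tests, and of no counterexample. This paper answers the question in the negative, for every sample size and every level.

Our approach resembles that of \citet{myj}. They expressed the effect of dependence on the variance of the false discovery proportion as a sum over pairs of tests, showed that the terms involving three or four tests are negligible, and determined the signs of the pair terms. In particular, they observed that the sign for two null tests does not depend on the sign of their correlation. We expand the probability in \eqref{simes} over subsets of the tests. The pair terms again have a fixed sign, which is the conservative one. For $t$ statistics, however, their leading parts cancel, and the terms from linearly dependent triples become dominant. Most of our work lies in finding the sign of these terms.

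The violations that we prove are small, and the version of \eqref{simes} with known variances remains open. Section~\ref{Sec-5} returns to both points.

\section{Size of the Simes Test for $t$ Statistics}\label{Sec-2}

Let $\bSigma=(\sigma_{ij})$ be a $p\times p$ correlation matrix and let $\nu\ge1$ be an integer. Take $\nu+1$ independent $N(0,\bSigma)$ vectors. Denote the first by $X=(X_1,\ldots,X_p)^T$, and let $Y_j\in\R^\nu$ collect the $j$th coordinates of the other $\nu$. With $|\cdot|$ the Euclidean norm, the test statistics are
\begin{equation}\label{model}
T_j=\sqrt{\nu}\,X_j/|Y_j|,\qquad j=1,\ldots,p,
\end{equation}
and $P_j$ is the two-sided $p$-value of $T_j$ under the $t_\nu$ distribution. Each $P_j$ is exactly uniform. For a multivariate normal sample of size $n$, model \eqref{model} is the joint null distribution of the one-sample $t$ statistics, with $\nu=n-1$. It also covers the $t$-tests of a given contrast across the responses of a multivariate normal linear model.

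We write $\FDR_0(\alpha)$ for the left side of \eqref{simes} under \eqref{model}, and put $w=\alpha/p$. For a finite collection $x_S=(x_j)_{j\in S}$ of nonnegative numbers with order statistics $x_{(k)}$, define
\[
I(x_S)=1\{x_{(k)}\le k\text{ for some }k\le|S|\},\qquad
D(x_S)=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}I(x_{S'}),
\]
where $I=0$ for the empty collection. By inclusion--exclusion,
\begin{equation}\label{decomp}
\FDR_0(\alpha)=\alpha+\sum_{|S|\ge2}\Delta_S,\qquad \Delta_S=E\{D(P_S/w)\},
\end{equation}
because each of the $p$ singletons contributes $w$. If the $p$-values indexed by $S$ are independent, Simes's equality gives $E\{I(P_{S'}/w)\}=|S'|w$ for all $S'\subseteq S$, so $\Delta_S=0$ for $|S|\ge2$. The sum in \eqref{decomp} is thus the whole effect of dependence.

\section{Asymptotic Size of the Simes Test}\label{Sec-3}

We first identify the leading terms of \eqref{decomp}, then determine their signs, and finally show that the size can exceed $\alpha$. All proofs are in the supplementary materials at the end of the paper.

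\subsection{Asymptotic expansion of the size}\label{Sec-3.1}

Let $\lambda$ be Lebesgue measure on $\R^\nu$, normalized so that the unit ball has measure one. For $0<\theta\le1/2$, define
\begin{equation}\label{K}
K_\nu(\theta)=\iint D\big(|z_1|^\nu,\ |z_2|^\nu,\ |(1-\theta)z_1+\theta z_2|^\nu\big)\,\lambda(dz_1)\,\lambda(dz_2).
\end{equation}
The integrand is bounded and has bounded support.

Call a set $S$ of three indices a \emph{singular triple} if the submatrix $\bSigma_S$ has rank two and no off-diagonal entry equal to $\pm1$. Then $\sum_{j\in S}c_jX_j=0$ for some nonzero constants $c_j$. Put $\xi_j=c_jX_j$, and order the absolute values as $|\xi|_{(1)}\le|\xi|_{(2)}\le|\xi|_{(3)}$. Since the $\xi_j$ sum to zero, $|\xi|_{(3)}=|\xi|_{(1)}+|\xi|_{(2)}$, and the covariance matrices of the three pairs $(\xi_i,\xi_j)$ have the same determinant, denoted by $d_S$. With $M_\nu=E|X_1|^\nu$, set
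\begin{equation}\label{Gamma}
\Theta_S=\frac{|\xi|_{(1)}}{|\xi|_{(3)}},\qquad
\Lambda_S=\frac{\{|\xi|_{(1)}|\xi|_{(2)}\}^\nu}{M_\nu^2\,d_S^{\nu/2}},\qquad
\Gamma_S=E\{\Lambda_SK_\nu(\Theta_S)\}.
\end{equation}

\begin{theorem}\label{Thm-1}
Fix $p$, $\nu$ and $\bSigma$. Assume that
\begin{equation}\label{cond}
|\sigma_{ij}|<1\text{ for }i\ne j,\quad\text{and}\quad
\mathrm{rank}(\bSigma_S)\ge3\text{ whenever }|S|=4 .
\end{equation}
Then, as $\alpha\to0$,
\[
\FDR_0(\alpha)=\alpha+\frac{\alpha^2}{p^2}\sum_{S\ \mathrm{singular\ triple}}\Gamma_S+o(\alpha^2).
\]
\end{theorem}

\begin{remark}
A $t$ statistic is extreme mainly when its denominator is small. In a singular triple, two small denominators force the third to be small. Three extreme statistics then occur together with probability of order $\alpha^2$, the same order as two. The pairs do not appear in Theorem~\ref{Thm-1} because the joint density of two $p$-values is flat near the origin, and $D$ integrates to zero against a constant.
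\end{remark}

\subsection{Signs of the terms from pairs and triples}\label{Sec-3.2}

For real $k\ge0$, write $r_k=k^{1/\nu}$, and let $\theta_\nu=(r_2-1)/(r_2+r_3)$.

\begin{theorem}\label{Thm-2}
Under model \eqref{model}, the following hold.
\begin{itemize}
\item[$(a)$] For $i\ne j$ and all $\alpha\in(0,1)$, $\Delta_{\{i,j\}}\le0$. If $0<|\sigma_{ij}|<1$, then $\Delta_{\{i,j\}}/w^{2+2/\nu}$ has a finite negative limit as $w\to0$.
\item[$(b)$] For every $\nu\ge1$ there is $c>0$ such that $K_\nu(\theta)\ge c\,\theta$ for $0<\theta\le\theta_\nu$.
\item[$(c)$] If $\nu\ge9$, then $K_\nu(\theta)>0$ for all $0<\theta\le1/2$.
\end{itemize}
\end{theorem}

Part (a) is the counterpart of Theorem 2(a) of \citet{myj}. It shows that \eqref{simes} always holds when $p=2$. Positive dependence of two such $t$ statistics goes back to \citet{halperin}; what matters here is that the pair term is of smaller order than $\alpha^2$.

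Part (b) concerns triples in which two of the three variables are highly correlated. It is enough to disprove \eqref{simes} for every $\nu$.

Part (c) covers all singular triples. Some restriction on $\nu$ is needed in this part, since an elementary area computation gives $K_1(2/5)=-1/24$. We do not claim that $9$ is the smallest possible value.

\subsection{Inflation of the size under dependence}\label{Sec-3.3}

Theorems~\ref{Thm-1} and \ref{Thm-2} describe the behavior of a fixed correlation matrix at small levels.

\begin{corollary}\label{Cor-1}
In each statement below, the range of $\alpha$ may depend on $\nu$ and $\bSigma$.
\begin{itemize}
\item[$(a)$] If $\bSigma$ is nonsingular and is not the identity, then $\FDR_0(\alpha)<\alpha$ for all sufficiently small $\alpha$.
\item[$(b)$] If $\nu\ge9$, and $\bSigma$ satisfies \eqref{cond} and has a singular triple, then $\FDR_0(\alpha)>\alpha$ for all sufficiently small $\alpha$.
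\item[$(c)$] Let $\nu\ge1$, $p=3$, and $(\sigma_{12},\sigma_{13},\sigma_{23})=(0,\sqrt{1-s^2},s)$. If $s>0$ is small enough, then $\FDR_0(\alpha)>\alpha$ for all sufficiently small $\alpha$.
\end{itemize}
\end{corollary}

The failure is not confined to singular matrices or to small levels, as our main result shows.

\begin{theorem}\label{Thm-3}
For every $\nu\ge1$ there are constants $\delta_\nu,w_\nu>0$ with the following property. If $\alpha\in(0,1)$, $p\ge3$ and $\alpha/p\le w_\nu(1-\alpha)$, then there is a positive definite $p\times p$ correlation matrix with positive entries for which
\[
\FDR_0(\alpha)\ge\alpha\left\{1+\frac{\delta_\nu(1-\alpha)}{p}\right\}.
\]
\end{theorem}

Thus, for every sample size and every level, \eqref{simes} fails for all large $p$. Taking $p=3$ gives
\[
\liminf_{\alpha\to0}\ \sup_{\bSigma}\ \FDR_0(\alpha)/\alpha>1 .
\]
For known variances, the same supremum equals one at all small $\alpha$ \citep{zhang}. By Theorem~\ref{Thm-2}(a), three is the smallest number of tests for which a failure is possible.

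\begin{remark}
Repeating every test the same number of times does not change the decision of the Simes test. At a fixed level, an excess attained with $p$ tests is therefore also attained with any multiple of $p$ tests, if singular matrices are allowed.
\end{remark}

\begin{remark}
In the proof of Theorem~\ref{Thm-3}, the rescaled rejection region is a level set of the centered Hardy--Littlewood maximal function of three point masses. Such sets are known to be sometimes larger than the total mass would suggest; \citet{melas} found the best constant on the line. This can happen with two masses already. Here the positions of the masses are random, and Theorem~\ref{Thm-2}(a) shows that the randomness removes the gain from two masses. The gain from three survives.
\end{remark}

\section{Application to All Pairwise Comparisons}\label{Sec-4}

Pairwise comparisons are a classical case in which the BH procedure has been recommended on the basis of simulation \citep{wjt}; see also \citet{yekutieli}. Suppose that $m$ treatments are measured on each of $n$ subjects, giving independent $N_m(\mu,\Psi)$ vectors, and that each of the $p=m(m-1)/2$ pairs of treatments is compared by a two-sided paired $t$-test. Any three treatments give three linearly dependent differences.

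\begin{corollary}\label{Cor-2}
Let $m\ge3$ and $n\ge10$, let $\Psi$ be any positive definite matrix, and let all the treatment means be equal. Then the BH procedure applied to all paired $t$-tests satisfies
\[
\FDR=\alpha+c\,\alpha^2+o(\alpha^2)\qquad\text{as }\alpha\to0,
\]
where $c=c(m,n,\Psi)>0$.
\end{corollary}

The corollary includes independent treatments with equal variances. It concerns the analysis in which each comparison uses the sample variance of its own differences, and does not apply when a single pooled error variance is used.

\section{Discussion}\label{Sec-5}

We have shown that normal data and two-sided tests do not guarantee the Simes inequality once the variances are estimated separately. As a consequence, the BH procedure can exceed its level with three tests and no false null hypothesis. The cause is an interaction among three tests, which cannot be detected by examining pairs.

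These results concern exact validity. We have not evaluated $\delta_\nu$, $w_\nu$, or the levels below which Corollaries~\ref{Cor-1} and \ref{Cor-2} give an excess. We expect all of them to be very small for large $\nu$, because the conservative pair terms are smaller than the triple terms only by a factor of order $\alpha^{2/\nu}$. We do not claim a practically important inflation at conventional levels.

Three questions remain. First, our argument does not decide \eqref{simes} for known variances or for a common variance estimate, since it relies on the flat joint density of two $p$-values near the origin. Second, the procedures of Hochberg and Hommel can make no rejection even when the Simes test rejects. Our results remove their usual justification for $t$-tests, but do not show that they fail. Third, the largest possible value of $\FDR_0(\alpha)/\alpha$ for a given $\nu$ is not determined here.

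\clearpage
\begin{center}
{\large SUPPLEMENTARY MATERIALS}
\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\section{Notation}

Let $\omega_\nu$ be the ordinary volume of the unit ball in $\R^\nu$, so that $dz=\omega_\nu\lambda(dz)$. Write $\lambda_2=\lambda\otimes\lambda$ and $B_k=\{z:|z|\le r_k\}$; then $\lambda(B_k)=k$.

Put $U_j=Y_j/X_j\in\R^\nu$. Since $|T_j|=\sqrt\nu/|U_j|$, we have $P_j=H(|U_j|)$, where $H$ is the distribution function of $|U_1|$. If $\phi_\nu$ is the standard normal density on $\R^\nu$, the density of $U_j$ is
\[
f(u)=E\{|X_j|^\nu\phi_\nu(X_ju)\}=f(0)+O(|u|^2),\qquad f(0)=(2\pi)^{-\nu/2}M_\nu .
\]
Define $\varepsilon$ by $H(\varepsilon)=w$. As $w\to0$,
\begin{equation}\label{scale}
\frac{\omega_\nu\varepsilon^\nu}{w}\to\frac1{f(0)},\qquad
\frac{H(\varepsilon|z|)}{w}\to|z|^\nu\quad\text{locally uniformly in }z .
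\end{equation}
In particular, $P_j\le pw$ implies $|U_j|=O(\varepsilon)$ for fixed $p$.

In the study of $K_\nu(\theta)$ we use
\[
z_0=(1-\theta)z_1+\theta z_2,\qquad x_j=|z_j|^\nu,\qquad
b=\frac{\theta}{1-\theta}\in(0,1],\qquad a=(1+b)^\nu .
\]
For fixed $z_2$ with $x_2=\rho$, the set $Q_k=\{z_1:x_0\le k\}$ is the ball with center $-bz_2$ and radius $(1+b)r_k$, so $\lambda(Q_k)=ak$. Define
\[
e(\rho,k)=\lambda(Q_1\setminus B_k).
\]
This function is nonincreasing in $k$. It is nondecreasing in $\rho$, because the volume of the intersection of two balls does not increase as their centers move apart.

\section{Lemmas}

Lemmas~\ref{lem-1} and \ref{lem-2} are used for Theorem~\ref{Thm-1}, and Lemma~\ref{lem-3} for Theorem~\ref{Thm-2}. We say that $x$ is in \emph{bin} $k$ if $k-1<x\le k$, with $0$ assigned to bin~1.

\begin{lemma}\label{lem-1}
We have $D(x_S)=0$ if $x_j>|S|$ for some $j\in S$. For $|S|=2$ and $|S|=3$, the nonzero values of $D$, indexed by the sorted bins, are as follows:
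\[
\begin{array}{c|cc|ccccc}
\text{bins}&(1,1)&(2,2)&(1,1,1)&(1,2,2)&(2,2,2)&(2,3,3)&(3,3,3)\\ \hline
D&-1&1&1&-1&-2&1&1
\end{array}
\]
\end{lemma}

\begin{proof}
If $x_j>|S|$, then $I(x_{S'\cup\{j\}})=I(x_{S'})$ for all $S'\subseteq S\setminus\{j\}$, so the terms of $D$ cancel in pairs. A singleton has $I=1$ exactly when it is in bin 1. A pair has $I=1$ exactly when one member is in bin 1 or both are in bin 2. A triple with all entries at most 3 has $I=1$. The table follows by substitution.
\end{proof}

\begin{lemma}\label{lem-2}
If $|S|\ge2$ and $\bSigma_S$ is nonsingular, then as $w\to0$,
\[
P(P_j\le pw\text{ for all }j\in S)=O(w^{|S|}),\qquad \Delta_S=O(w^{|S|+2/\nu}).
\]
\end{lemma}

\begin{proof}
Let $\phi_S$ be the centered normal density of $(Y_j)_{j\in S}$. Given $X$, the vector $(U_j)_{j\in S}$ has density
\begin{equation}\label{conddens}
f_S(u\mid X)=\phi_S\big((X_ju_j)_{j\in S}\big)\prod_{j\in S}|X_j|^\nu .
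\end{equation}
There is a constant $C$ with $0\le\phi_S(0)-\phi_S(y)\le C|y|^2$. Taking expectations shows that the unconditional density is $f_S(0)+O(|u|^2)$. On the event that $P_j\le pw$ for all $j\in S$, its ratio to $\prod_jf(u_j)$ is therefore a constant plus $O(\varepsilon^2)$. Under the product density this event has probability $(pw)^{|S|}$, and $D(P_S/w)$ has mean zero and vanishes off the event. Both claims follow, since $\varepsilon^2=O(w^{2/\nu})$.
\end{proof}

\begin{lemma}\label{lem-3}
Define the following sets of pairs $(z_1,z_2)$:
\begin{align*}
A_0&=\{x_1\le2,\ x_2\le2,\ x_0>1\},&
A_1&=\{2<x_1\le3,\ 2<x_2\le3,\ x_0>1\},\\
A_2&=\{2<x_1\le3,\ 1<x_2\le2,\ x_0>2\},&
A_3&=\{1<x_1\le2,\ 2<x_2\le3,\ x_0>2\}.
\end{align*}
Then
\begin{align}
K_\nu(\theta)&=\lambda_2(A_1)+\lambda_2(A_2)+\lambda_2(A_3)-\lambda_2(A_0),\label{Kexact}\\
K_\nu(\theta)&\ge\lambda_2(A_3)+2\int_1^2e(\rho/2,3/2)\,d\rho-\int_0^3e(\rho,2)\,d\rho.\label{Klower}
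\end{align}
Moreover, $\lambda_2(A_3)\ge c\,\theta$ for $0<\theta\le1/2$, where $c>0$ depends only on $\nu$.
\end{lemma}

\begin{proof}
Convexity of balls gives $x_0\le\max(x_1,x_2)$. We apply Lemma~\ref{lem-1} according to the unordered bins of $(x_1,x_2)$. The integrand in \eqref{K} equals
\[
\begin{array}{lll}
1\ \text{ on }(1,1),\qquad & -1\{x_0>1\}\ \text{ on }(1,2),\qquad & -1-1\{x_0>1\}\ \text{ on }(2,2),\\[2pt]
0\ \text{ on }(1,3), & 1\{x_0>2\}\ \text{ on }(2,3), & 1\{x_0>1\}\ \text{ on }(3,3).
\end{array}
\]
The cells $(1,1)$ and $(2,2)$ both have $\lambda_2$-measure one, so the constants cancel. This proves \eqref{Kexact}.

Next we integrate over $z_1$ with $x_2=\rho$ fixed; under $\lambda$, the variable $\rho$ has Lebesgue measure. We have
\[
\lambda(B_2\setminus Q_1)=2-a+e(\rho,2),\qquad
\lambda\{(B_3\setminus B_2)\setminus Q_1\}\ge1-e(\rho,2).
\]
For $\rho\le2$ we have $B_2\subseteq Q_2$, and hence
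\[
\lambda\{(B_3\setminus B_2)\setminus Q_2\}=3-2a+\lambda(Q_2\setminus B_3)=3-2a+2e(\rho/2,3/2),
\]
where the last step divides all lengths by $r_2$. Integrating these three quantities over $[0,2]$, $[2,3]$ and $[1,2]$ gives $\lambda_2(A_0)$, $\lambda_2(A_1)$ and $\lambda_2(A_2)$, respectively. Since $1+(3-2a)-2(2-a)=0$, we obtain \eqref{Klower}.

Finally, let $h=(r_3-r_2)/2$; concavity of $k\mapsto r_k$ gives $h<r_2-1$. Suppose that
\[
r_2-\theta h<|z_1|\le r_2,\qquad z_2\in B_3,\qquad \langle z_2,z_1/|z_1|\rangle\ge r_2+h .
\]
Then $|z_0|\ge(1-\theta)(r_2-\theta h)+\theta(r_2+h)>r_2$, so $(z_1,z_2)\in A_3$. Here $z_1$ ranges over a shell of measure at least $\nu h\theta$, and $z_2$ ranges over a cap of $B_3$ whose positive measure depends only on $\nu$.
\end{proof}

\section{Proof of Theorem \ref{Thm-1}}

We examine the terms of \eqref{decomp}. By Lemma~\ref{lem-2}, all pairs and all nonsingular triples contribute $o(w^2)$. By \eqref{cond}, a set with at least four elements contains a nonsingular triple, so it contributes $O(w^3)$ by Lemmas~\ref{lem-1} and \ref{lem-2}.

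Let $S$ be a singular triple, and condition on $X$. Label its elements $i,j,l$ so that $|\xi_j|\le|\xi_i|<|\xi_l|$, which is possible almost surely. The relation satisfied by $X$ is also satisfied by the $Y$'s, so $\xi_iU_i+\xi_jU_j+\xi_lU_l=0$. The numbers $\xi_i$ and $\xi_j$ have the same sign and sum to $-\xi_l$. Therefore
\[
U_l=(1-\Theta_S)U_i+\Theta_SU_j .
\]
Substituting $U_i=\varepsilon z_1$ and $U_j=\varepsilon z_2$, with $\theta=\Theta_S$, gives
\[
\frac{E\{D(P_S/w)\mid X\}}{w^2}
=\Big(\frac{\omega_\nu\varepsilon^\nu}{w}\Big)^2\int
D\Big(\Big(\frac{H(\varepsilon|z_k|)}{w}\Big)_{k=0,1,2}\Big)\,
f_{\{i,j\}}(\varepsilon z_1,\varepsilon z_2\mid X)\,d\lambda_2 .
\]
For small $w$, the factor $D$ is bounded and vanishes outside a fixed bounded set. By \eqref{scale}, it converges to the integrand of \eqref{K} wherever none of $x_0,x_1,x_2$ is an integer, hence almost everywhere. By \eqref{conddens}, the density is bounded by, and converges to,
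\[
f_{\{i,j\}}(0\mid X)=\frac{|X_iX_j|^\nu}{(2\pi)^\nu(1-\sigma_{ij}^2)^{\nu/2}}=f(0)^2\Lambda_S ,
\]
where we used $d_S=c_i^2c_j^2(1-\sigma_{ij}^2)$. Since $E(\Lambda_S)<\infty$, dominated convergence and \eqref{scale} give $\Delta_S/w^2\to\Gamma_S$. \qed

\section{Proof of Theorem \ref{Thm-2}}

\subsection*{Part (a)}

Write $\sigma=\sigma_{ij}$. By Lemma~\ref{lem-1} and the exchangeability of $(P_i,P_j)$,
\begin{equation}\label{pair}
\Delta_{\{i,j\}}=P(P_i\le2w,\,P_j\le2w)-2P(P_i\le w,\,P_j\le2w).
\end{equation}
This is zero when $|\sigma|=1$, so assume $|\sigma|<1$. Let $W_i=(X_i,Y_i)\in\R^{\nu+1}$ and $\beta=X_i^2/|W_i|^2$. The variable $\beta$ is independent of $|W_i|$, and $P_i$ is a strictly decreasing function of $\beta$. Given $W_i$, the variables $X_j^2/(1-\sigma^2)$ and $|Y_j|^2/(1-\sigma^2)$ are independent noncentral chi-square variables, with noncentralities
\[
\frac{\sigma^2|W_i|^2}{1-\sigma^2}\,\beta\qquad\text{and}\qquad\frac{\sigma^2|W_i|^2}{1-\sigma^2}\,(1-\beta).
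\]
Hence $|T_j|$ is stochastically nondecreasing in $\beta$. It follows that $P(P_j\le2w\mid P_i=u)$ is nonincreasing in $u$, so \eqref{pair} is nonpositive.

Now let $0<|\sigma|<1$. The vector $U_i$ specifies the line spanned by $W_i$. Integrating the joint density of $(W_i,W_j)$ over the two lengths and the two signs shows that
\[
\frac{f_{\{i,j\}}(u_i,u_j)}{f(u_i)f(u_j)}=\psi(\gamma)
=C\int_0^\infty\!\!\int_0^\infty(st)^\nu
\exp\Big\{-\frac{s^2+t^2}{2(1-\sigma^2)}\Big\}\cosh\Big(\frac{\sigma st\gamma}{1-\sigma^2}\Big)\,ds\,dt,
\]
where $C>0$ and $\gamma$ is the cosine of the angle between $(1,u_i)$ and $(1,u_j)$. The function $\psi$ is smooth near $1$, with $\psi'(1)>0$. On the support of $D$,
\[
\psi(\gamma)=\psi(1)-\tfrac12\psi'(1)\,|u_i-u_j|^2+O(\varepsilon^4).
\]
We multiply by $D$ and integrate against $f(u_i)f(u_j)$. The constant term contributes zero, and so does the term in $\langle u_i,u_j\rangle$, by symmetry. Lemma~\ref{lem-1} and \eqref{scale} then give
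\[
\Delta_{\{i,j\}}=-\psi'(1)\,w^2\varepsilon^2\Big\{\int_1^2r_k^2\,dk-\int_0^1r_k^2\,dk+o(1)\Big\}.
\]
The difference of the integrals is positive, and $\varepsilon^2/w^{2/\nu}$ has a positive limit.

\subsection*{Part (b)}

The condition $\theta\le\theta_\nu$ is equivalent to $1+b+br_3\le r_2$. In this case $Q_1\subseteq B_2$ for all $\rho\le3$, so the last integral in \eqref{Klower} vanishes. Lemma~\ref{lem-3} gives $K_\nu(\theta)\ge\lambda_2(A_3)\ge c\,\theta$.

\subsection*{Part (c)}

Let $\nu\ge9$. We use the bounds $r_3<1.13$ and $r_{1/2}>0.925$, and the fact that $\nu b=\nu(a^{1/\nu}-1)$ decreases in $\nu$ for fixed $a$.

Fix $|z_1|=s$ and $|z_2|=t$, and let $\varphi$ be the angle between $z_1$ and $z_2$. Then $x_0>1$ if and only if $(1-\cos\varphi)/2<y(s,t)$, where
\[
y(s,t)=\frac{(s+bt)^2-(1+b)^2}{4bst}.
\]
The proportion of directions for which $x_0>1$ is therefore $G\{y(s,t)\}$, where $G$ is the distribution function of the beta distribution with both parameters equal to $(\nu-1)/2$. This function is convex on $(-\infty,1/2]$ and concave on $[1/2,\infty)$, and $G(1/2)=1/2$. We record three expressions for $y$:
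\begin{align}
4b\,y(s,t)&=\frac st+2b-\frac{(1+b)^2-b^2t^2}{st}
=\frac{b^2t}{s}+2b-\frac{(1+b)^2-s^2}{st}\label{y1}\\
&=\frac{s-s^{-1}}{t}+b^2\,\frac{t-t^{-1}}{s}+2b\Big(1-\frac1{st}\Big).\label{y2}
\end{align}
By \eqref{y1}, $y$ is increasing and concave in $s$ when $t\le r_3$, since then $bt<1+b$. It is increasing in $t$ when $s\le1+b$. We distinguish three ranges of $a$.

\medskip\noindent\emph{Case 1: $a\le1.7$.}
Here $\nu b\le9(1.7^{1/9}-1)<0.55$. The balls $Q_1$ for $\rho=1/2$ and $\rho=3$, with $z_2$ in the same direction, differ by a translation of length $b(r_3-r_{1/2})$. This translation maps $B_{3/2}$ into $B_{1.7}$, because
\[
\{r_{3/2}+b(r_3-r_{1/2})\}^\nu\le1.5\exp(0.55\times0.205)<1.7 .
\]
Thus $e(1/2,3/2)\ge e(3,1.7)$.

Write $e(3,k)=\int_k^\infty g(u)\,du$, where $g(u)=1-G\{y(r_u,r_3)\}$ is nonincreasing. By Bernoulli's inequality,
\[
(1+b+br_3)^\nu\le a^{1+r_3}\le1.7^{2.13}<3.1,
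\]
so $g(u)=0$ for $u\ge3.1$. For $u\ge2$ we have $r_u\ge1+b$, and hence $y(r_u,r_3)\ge1/2$. Since $u\mapsto y(r_u,r_3)$ is concave, $g$ is convex on $[2,\infty)$. Bounding $g$ by its chord on $[2,3.1]$ gives $e(3,2)\le0.55\,g(2)$. Consequently,
\[
e(1/2,3/2)\ge e(3,1.7)\ge e(3,2)+0.3\,g(2)\ge\tfrac32\,e(3,2).
\]
By \eqref{Klower} and monotonicity in $\rho$,
\[
K_\nu(\theta)\ge\lambda_2(A_3)+2e(1/2,3/2)-3e(3,2)>0.
\]

\medskip\noindent\emph{Case 2: $1.7\le a\le2.1$.}
Comparing volumes gives
\[
e(\rho/2,3/2)\ge a-3/2,\qquad e(\rho,2)\le(a-2)_++\lambda(Q_1\setminus B_a).
\]
The ball $Q_1$ is a translate of $B_a$ by the distance $br_\rho$. Each line parallel to the translation meets $Q_1\setminus B_a$ in length at most $br_\rho$. Therefore
\[
\lambda(Q_1\setminus B_a)\le\frac{\omega_{\nu-1}}{\omega_\nu}(1+b)^{\nu-1}b\,r_\rho
\le\sqrt{\frac{\nu+1}{2\pi}}\ \frac{a\log a}{\nu}\ r_\rho .
\]
The second inequality uses $b/(1+b)\le\log(1+b)$ and $\omega_{\nu-1}/\omega_\nu\le\sqrt{(\nu+1)/(2\pi)}$, which follows from log-convexity of the gamma function. Now $\int_0^3r_\rho\,d\rho=3r_3\nu/(\nu+1)$, and $3r_3/\sqrt{2\pi(\nu+1)}<3.39/\sqrt{20\pi}<0.43$. Hence \eqref{Klower} yields
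\[
K_\nu(\theta)\ge2a-3-3(a-2)_+-0.43\,a\log a .
\]
The right side is concave in $a$. It exceeds $0.01$ at $a=1.7$ and $0.2$ at $a=2.1$, so it is positive on the whole interval.

\medskip\noindent\emph{Case 3: $a\ge2.1$.}
By \eqref{Kexact}, it suffices to prove $\lambda_2(A_1)>\lambda_2(A_0)$. Let $y_0=y(r_2,r_2)>0$. The inequality $y_0\le1/2$ is equivalent to $a/(1+b^2)^{\nu/2}\ge2$, whose left side increases with $b\in(0,1]$. At $a=2.1$ we have $\nu b<0.78$, so $(1+b^2)^{\nu/2}\le\exp(0.78^2/18)<1.05$. Thus $y_0\le1/2$ throughout this case. With $\gamma_0=G(y_0)/y_0\in(0,1]$, the shape of $G$ implies
\begin{equation}\label{linear}
G(y)\le\gamma_0y\quad(0\le y\le y_0),\qquad G(y)\ge\gamma_0y\quad(y_0\le y\le1).
\end{equation}

Note that $r_2\le1+b$. For $s,t\le r_2$, monotonicity gives $y(s,t)\le y(s\vee1,t\vee1)\in[0,y_0]$. For $s,t\in[r_2,r_3]$, it gives $y(s,t)\ge y(r_2,t)\ge y_0$. In the latter range we also have $y(s,t)\le1$. Indeed, this is equivalent to $|s-bt|\le1+b$, which follows from $bt<1+b$ and $1+b+br_2\ge r_2^2>r_3$. Hence \eqref{linear} gives
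\[
\lambda_2(A_1)-\lambda_2(A_0)\ge\gamma_0\Big\{\iint_{[2,3]^2}y(r_k,r_\rho)\,dk\,d\rho
-\iint_{[0,2]^2}y(r_k\vee1,r_\rho\vee1)\,dk\,d\rho\Big\}.
\]
For $j=2,3$, put
\[
m_j=\int_{j-1}^jr_k^{-1}\,dk,\qquad d_j=\int_{j-1}^j(r_k-r_k^{-1})\,dk,\qquad \ell_j=\int_{j-1}^j\log k\,dk .
\]
By \eqref{y2}, the difference in braces, multiplied by $4b$, equals
\begin{equation}\label{last}
(1+b^2)\{d_3m_3-d_2(1+m_2)\}+2b\{(1-m_3^2)-(1-m_2)(3+m_2)\}.
\end{equation}
We have $\ell_2=2\log2-1<0.387$ and $\ell_3=3\log3-2\log2-1>0.909$.

Since $r_k-r_k^{-1}=2\sinh(\nu^{-1}\log k)$ and $\sinh(u)/u$ is increasing for $u>0$, we have $d_3/d_2\ge\ell_3/\ell_2>2.34$. Also $m_3>1/1.13$ and $m_2\le1$. As $2.34/1.13>2$, the first term of \eqref{last} is positive.

For $k,\rho\in[2,3]$, the number $u=\nu^{-1}\log(k\rho)$ is less than $1/4$, so $1-e^{-u}\ge7u/8$. Therefore
\[
1-m_3^2\ge\frac{7\ell_3}{4\nu}>\frac{1.59}{\nu},\qquad
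(1-m_2)(3+m_2)\le\frac{4\ell_2}{\nu}<\frac{1.55}{\nu}.
\]
The second term of \eqref{last} is thus positive as well. \qed

\section{Proof of Corollaries \ref{Cor-1} and \ref{Cor-2}}

For Corollary~\ref{Cor-1}(a), Theorem~\ref{Thm-2}(a) shows that the pair terms in \eqref{decomp} sum to at most $-cw^{2+2/\nu}$ for some $c>0$ and all small $w$. By Lemma~\ref{lem-2}, the remaining terms are $O(w^{3+2/\nu})$.

For Part (b), Theorem~\ref{Thm-2}(c) gives $\Gamma_S>0$ for every singular triple, and Theorem~\ref{Thm-1} applies.

For Part (c), take $\xi=(\sqrt{1-s^2}X_1,\ sX_2,\ -X_3)$, so that $d_S=s^2(1-s^2)$. Let $s$ be small, and let $c,C$ denote positive constants depending only on $\nu$. On the event $X_1,X_2\in[1,2]$, we have $\Lambda_S\ge M_\nu^{-2}$ and $s/4\le\Theta_S\le\theta_\nu$. By Theorem~\ref{Thm-2}(b), this event contributes at least $cs$ to $\Gamma_S$. Negative contributions require $\Theta_S>\theta_\nu$, which forces $|\xi_j|\le s|X_2|/\theta_\nu$ for all $j$. Given $X_2$, this has probability at most $Cs|X_2|$, and it implies $\Lambda_S\le Cs^\nu|X_2|^{2\nu}$. Since $K_\nu\ge-4$ by \eqref{Kexact}, we obtain $\Gamma_S\ge cs-Cs^{\nu+1}>0$. Theorem~\ref{Thm-1} completes the proof.

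For Corollary~\ref{Cor-2}, the paired $t$ statistics follow \eqref{model} with $\nu=n-1\ge9$. Identify the comparisons with the edges of the complete graph on the $m$ treatments. Since $\Psi$ is positive definite, $\bSigma_S$ is nonsingular exactly when the edge set $S$ contains no cycle. Two edges never form a cycle, and any four edges include three that do not. Hence \eqref{cond} holds, and the singular triples are the $\binom m3$ triangles. The result follows from Theorems~\ref{Thm-1} and \ref{Thm-2}(c). \qed

\section{Proof of Theorem \ref{Thm-3}}

\subsection*{Step 1: three highly correlated tests}

Let $\theta=\theta_\nu$, so that $K_\nu(\theta)>0$, and let $(\tau_1,\tau_2,\tau_3)=(0,1,\theta)$. Take independent standard normal vectors $(X_0,Y_0)$ and $(X',Y')$ in $\R\times\R^\nu$. For a constant $L>0$ to be chosen, set
\[
(X_j,Y_j)=\frac{(X_0,Y_0)+L\varepsilon\tau_j(X',Y')}{\sqrt{1+L^2\varepsilon^2\tau_j^2}},\qquad j=1,2,3 .
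\]
This is model \eqref{model} with a positive correlation matrix depending on $w$. Let
\[
F(w)=E\{I(P_1/w,P_2/w,P_3/w)\}.
\]
Condition on $(X_0,X',Y')$ and substitute $Y_0=\varepsilon X_0z$. Then
\[
\frac{F(w)}{w}=\frac{\omega_\nu\varepsilon^\nu}{w}\,
E\int|X_0|^\nu\phi_\nu(\varepsilon X_0z)\,I\Big(\Big(\frac{H(|U_j|)}{w}\Big)_{j\le3}\Big)\lambda(dz),
\qquad \frac{U_j}{\varepsilon}=\frac{X_0z+L\tau_jY'}{X_0+L\varepsilon\tau_jX'} .
\]
As $w\to0$, we have $U_j/\varepsilon\to z+L\tau_jY'/X_0$. Fatou's lemma and \eqref{scale} give
\begin{equation}\label{fatou}
\liminf_{w\to0}\frac{F(w)}{w}\ge E^*\{v(LY'/X_0)\},\qquad
v(u)=\int I\big((|z+\tau_ju|^\nu)_{j\le3}\big)\,\lambda(dz),
\end{equation}
where $E^*$ is expectation after weighting by $|X_0|^\nu/M_\nu$.

Expand $I$ as the sum of $D$ over the subsets of $\{1,2,3\}$. Each singleton contributes one to $v(u)$. By Lemma~\ref{lem-1}, the function $v-3$ is bounded, and it has bounded support because the $\tau_j$ are distinct. When we integrate over $u$, the pair $\{i,j\}$ contributes
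\[
|\tau_i-\tau_j|^{-\nu}\int D(|z_1|^\nu,|z_2|^\nu)\,d\lambda_2=0 .
\]
The triple contributes $K_\nu(\theta)$, by the substitution $z_1=z$, $z_2=z+u$. Under $E^*$, the vector $Y'/X_0$ has a bounded continuous density $q$ with respect to $\lambda$, and $q(0)>0$. Hence, as $L\to\infty$,
\[
L^\nu E^*\{v(LY'/X_0)-3\}=\int\{v(u)-3\}\,q(u/L)\,\lambda(du)\to q(0)K_\nu(\theta)>0 .
\]
Fix $L$ for which the left side is positive. By \eqref{fatou}, there are $\delta_\nu>0$ and $w_0>0$, depending only on $\nu$, such that
\begin{equation}\label{three}
F(w)\ge3(1+\delta_\nu)w\qquad\text{for }0<w\le w_0 .
\end{equation}

\subsection*{Step 2: arbitrary level and number of tests}

Put $w_\nu=\min(w_0,\delta_\nu/9)$, and suppose that $w=\alpha/p\le w_\nu(1-\alpha)$. We construct a correlation matrix with nonnegative entries for which
\begin{equation}\label{goal}
\FDR_0(\alpha)\ge\alpha+2\delta_\nu(1-\alpha)w .
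\end{equation}
For $p=3$, this follows from \eqref{three}. For $p>3$, add $p-3$ identical tests that are independent of the first three. Denote their common $p$-value by $P_*$, and put
\[
\beta=(p-3)w,\qquad N=\#\{j\le3:P_j\le\beta\},\qquad J=I(P_1/w,P_2/w,P_3/w).
\]
The Simes test rejects if $J=1$. It also rejects if $P_*\le\beta+Nw$, since then at least $p-3+N$ of the $p$-values are at most $(p-3+N)w$. Using $E(N)=3\beta$, $N\le3$ and $\alpha=\beta+3w$, we obtain
\begin{align*}
\FDR_0(\alpha)&\ge F(w)+E\{(\beta+Nw)(1-J)\}\\
&\ge\beta+3\beta w+(1-\alpha)F(w)\\
&\ge\alpha-9w^2+3\delta_\nu(1-\alpha)w .
\end{align*}
This proves \eqref{goal}, because $9w\le\delta_\nu(1-\alpha)$.

\subsection*{Step 3: a positive definite matrix}

Replace the matrix $\bSigma$ of Step 2 by $(1-\eta)\bSigma+\eta\bSigma'$, where $0<\eta<1$ and $\bSigma'$ is the correlation matrix with all off-diagonal entries equal to $1/2$. The new matrix is positive definite and has positive entries. As $\eta\to0$, its vector of $p$-values converges in distribution to that of Step 2. The boundary of the Simes rejection region lies in $\bigcup_{j,k}\{P_j=kw\}$, which has probability zero. Hence $\FDR_0(\alpha)$ converges too, and by \eqref{goal} it is at least $\alpha+\delta_\nu(1-\alpha)w$ for small $\eta$. \qed

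\begin{thebibliography}{99}

\bibitem[Benjamini(2010)]{benjamini}
Benjamini, Y. (2010). Discovering the false discovery rate. \emph{Journal of the Royal Statistical Society, Series B}, 72, 405--416.

\bibitem[Benjamini and Hochberg(1995)]{bh}
Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{Journal of the Royal Statistical Society, Series B}, 57, 289--300.

\bibitem[Benjamini and Yekutieli(2001)]{by}
Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Annals of Statistics}, 29, 1165--1188.

\bibitem[Dobriban(2026)]{dobriban}
Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

\bibitem[Goeman and Solari(2011)]{gs}
Goeman, J. J. and Solari, A. (2011). Multiple testing for exploratory research. \emph{Statistical Science}, 26, 584--597.

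\bibitem[Halperin(1967)]{halperin}
Halperin, M. (1967). An inequality on a bivariate Student's ``$t$'' distribution. \emph{Journal of the American Statistical Association}, 62, 603--606.

\bibitem[Hochberg(1988)]{hochberg}
Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 75, 800--802.

\bibitem[Hochberg and Rom(1995)]{hr}
Hochberg, Y. and Rom, D. (1995). Extensions of multiple testing procedures based on Simes' test. \emph{Journal of Statistical Planning and Inference}, 48, 141--152.

\bibitem[Hommel(1983)]{hommel83}
Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biometrical Journal}, 25, 423--430.

\bibitem[Hommel(1988)]{hommel88}
Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. \emph{Biometrika}, 75, 383--386.

\bibitem[Lei(2026)]{lei}
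Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.

\bibitem[Mei et~al.(2022)]{myj}
Mei, M., Yu, T. and Jiang, Y. (2022). Asymptotic uncertainty of false discovery proportion. arXiv:2207.00926.

\bibitem[Melas(2003)]{melas}
Melas, A. D. (2003). The best constant for the centered Hardy--Littlewood maximal inequality. \emph{Annals of Mathematics}, 157, 647--688.

\bibitem[Reiner-Benaim(2007)]{reiner}
Reiner-Benaim, A. (2007). FDR control by the BH procedure for two-sided correlated tests with implications to gene expression data analysis. \emph{Biometrical Journal}, 49, 107--126.

\bibitem[Samuel-Cahn(1996)]{samuel}
Samuel-Cahn, E. (1996). Is the Simes improved Bonferroni procedure conservative? \emph{Biometrika}, 83, 928--933.

\bibitem[Sarkar(1998)]{sarkar98}
Sarkar, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. \emph{Annals of Statistics}, 26, 494--504.

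\bibitem[Sarkar(2008)]{sarkar08}
Sarkar, S. K. (2008). On the Simes inequality and its generalization. arXiv:0805.2322.

\bibitem[Sarkar and Chang(1997)]{sc}
Sarkar, S. K. and Chang, C.-K. (1997). The Simes method for multiple hypothesis testing with positively dependent test statistics. \emph{Journal of the American Statistical Association}, 92, 1601--1608.

\bibitem[Simes(1986)]{simes}
Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 73, 751--754.

\bibitem[Wei(2026)]{wei}
Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

\bibitem[Williams et~al.(1999)]{wjt}
Williams, V. S. L., Jones, L. V. and Tukey, J. W. (1999). Controlling error in multiple comparisons, with examples from state-to-state differences in educational achievement. \emph{Journal of Educational and Behavioral Statistics}, 24, 42--69.

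\bibitem[Yekutieli(2008)]{yekutieli}
Yekutieli, D. (2008). False discovery rate control for non-positively regression dependent test statistics. \emph{Journal of Statistical Planning and Inference}, 138, 405--415.

\bibitem[Zhang(2026)]{zhang}
Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.

\end{thebibliography}

\end{document}
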